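\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\db}{\bar\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A plane-wave proof of strict hot spots]{A plane-wave proof of
strict hot spots on simply connected planar H\"older domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P05; Secondary 35B38, 35J25, 30C20.}
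\keywords{Hot spots, Neumann eigenfunctions, critical points,
H\"older domains, Dirac system.}

\begin{document}
\begin{abstract}
On a bounded simply connected planar H\"older domain, the gradient of a
first positive Neumann eigenfunction does not vanish in the interior.
We give a short proof of this theorem of Li. One integration against a
plane wave splits the complex gradient into two parts that solve a Dirac
system. If the gradient has a zero, these parts and the Riemann map give
two explicit tangent fields whose divergence--curl energies add up to
zero. Both fields are then minimizers, and their Euler--Lagrange
equations force the eigenfunction to vanish. The argument needs no
boundary regularity and no approximation of the domain. It applies to
every simply connected planar domain of finite area on which the
eigenvalue is attained.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

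According to the hot spots conjecture, an eigenfunction for the first
positive Neumann eigenvalue should take its extreme values only on the
boundary. For smooth bounded simply connected planar domains, OpenAI
\cite{OAI} proved the stronger statement that the gradient has no
interior zero. Li \cite{Li} extended that statement to H\"older domains,
whose boundaries may be fractal and need not be Jordan curves. We prove
Li's theorem with two test fields that are given by a formula.

Let $\Omega\subset\C$ be a domain of finite area. Its Neumann Laplacian
is the self-adjoint operator of the form $\int_\Omega|\nabla\eta|^2$
on $H^1(\Omega)$. Put
\begin{equation}\label{eq:mu}
 \mu=\inf\left\{\frac{\int_\Omega|\nabla\eta|^2}{\int_\Omega|\eta|^2}:
 \ 0\ne\eta\in H^1(\Omega),\ \int_\Omega\eta=0\right\},
\end{equation}
and let $E_\mu$ be the space of real $u\in H^1(\Omega)$ such that
\begin{equation}\label{eq:weak}
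 \int_\Omega\nabla u\cdot\nabla\eta=\mu\int_\Omega u\eta
 \qquad(\eta\in H^1(\Omega)).
\end{equation}
Such functions are smooth in $\Omega$. When the resolvent is compact,
$\mu$ is the first positive eigenvalue $\mu_2(\Omega)$ and $E_\mu$ is
its real eigenspace.

Write $d_\Omega(z)=\operatorname{dist}(z,\partial\Omega)$. The
quasihyperbolic distance $k_\Omega$ is the path metric of the length
element $|dz|/d_\Omega(z)$. A bounded domain is a \emph{H\"older domain}
if there are $z_0\in\Omega$ and $C_1,C_2>0$ with
\begin{equation}\label{eq:qhb}
 k_\Omega(z_0,z)\le C_1\log\frac{d_\Omega(z_0)}{d_\Omega(z)}+C_2
 \qquad(z\in\Omega).
\end{equation}
The unit disk is denoted by $\D$ and the unit circle by $\Sone$.

\begin{theorem}[Li {\cite[Theorem~1.1]{Li}}]\label{thm:main}
The Neumann Laplacian of a bounded simply connected planar H\"older
domain $\Omega$ has compact resolvent. If $0\ne u\in E_\mu$, where
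$\mu=\mu_2(\Omega)$, then
\[
 \nabla u(z)\ne0\qquad(z\in\Omega).
\]
Moreover, for every conformal bijection $\Phi:\D\to\Omega$, the function
$v=u\circ\Phi$ has a continuous extension to $\overline\D$, and
\begin{equation}\label{eq:strict}
 \min_{\Sone}v<v(\zeta)<\max_{\Sone}v\qquad(\zeta\in\D).
\end{equation}
\end{theorem}

The eigenvalue may be multiple. In our proof, condition \eqref{eq:qhb}
serves only to give compactness and the continuous extension. The
assertion about critical points holds without it.

\begin{theorem}[Domains of finite area]\label{thm:area}
Let $\Omega\subset\C$ be a simply connected domain of finite area with
$\mu>0$. Then no nonzero $u\in E_\mu$ has a critical point in $\Omega$.
\end{theorem}

In particular, Theorem~\ref{thm:area} covers every simply connected
domain of finite area with compact Neumann resolvent, bounded or not.
This class was left open in \cite[Section~1.3]{Li}.

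\subsection{Background and earlier results}

The conjecture is due to Rauch; its several forms are discussed by
Ba\~nuelos and Burdzy \cite{BB}. It fails for some planar domains with
holes \cite{BW,Burdzy2005}. Positive results before 2026 include convex
domains with two axes of symmetry \cite{JN}, lip domains \cite{AB},
and triangles \cite{JM}.

Rohleder \cite{Rohleder2021,Rohleder2023} showed that gradients of first
positive Neumann eigenfunctions minimize a divergence--curl energy among
tangent vector fields. The proof in \cite{OAI} multiplies the boundary
values of the gradient by real functions, which preserves tangency. Its
multipliers come from a conditionally negative definite kernel. Starting
from that theorem, Burdzy \cite{Burdzy2026} and Ba\~nuelos
\cite{Banuelos2026} obtained non-strict conclusions on rough domains with
a simple eigenvalue, and Ba\~nuelos \cite{BanuelosLip} proved strict hot
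spots on Lipschitz domains. Pineda Montoya et al.\ \cite{Pineda} excluded
critical points on piecewise smooth domains with convex corners.
Li \cite{Li} carries the kernel method to H\"older domains by means of
distributional traces, a Gaussian multiplier estimate, and spectral
approximation.

The closest earlier proofs are two recent ones for Lipschitz domains.
Deng, Jiang, Yang, and Zou \cite{DJYZ} found that the two multipliers
$\cos\theta$ and $\sin\theta$ suffice, and that a zero of the gradient
cancels the poles of their extensions. They solve two Dirichlet problems
on the disk and compare energies using the Green function and a kernel
positivity lemma. Deng, Jiang, and Yang \cite{DJY} instead split the
gradient into two parts, one of which is antiholomorphic and is selected
by a weighted orthogonality condition. They apply H\"ormander's $L^2$
estimate and a Szeg\H{o}-type eigenvalue bound on dilated disks, and pass
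to the limit by compactness. Both papers also treat curved surfaces,
which we do not consider.

We use Rohleder's principle, the boundary multiplication of \cite{OAI},
and the two multipliers of \cite{DJYZ}. Our fields \eqref{eq:fields} have
the same algebraic form as those in \cite[(3.4)--(3.5)]{DJY}. The new
step is the choice of the splitting. With this choice, the
two-multiplier inequalities of \cite{DJYZ,DJY} are replaced by an exact
identity, which is proved by expanding two squares.

\subsection{The multiplier identity}

Write $\partial=\partial_z$ and $\db=\partial_{\bar z}$ for the Wirtinger
derivatives, and dilate $\Omega$ so that $\mu=4$. For $u\in E_\mu$, the
complex gradient $W=\partial u$ satisfies $\db W=-u$, and it minimizes
the nonnegative energy
\begin{equation}\label{eq:energy}
 \E(X)=\int_\Omega\bigl(|\db X|^2-|X|^2\bigr)
\end{equation}
among tangent fields, with $\E(W)=0$. Suppose that $W(p)=0$. One
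integration produces a splitting
\[
 W=F+G,\qquad \db F=iG,\qquad \partial G=iF,\qquad F(p)=G(p)=0.
\]
Let $\varphi:\Omega\to\D$ be a conformal bijection with $\varphi(p)=0$,
and set
\begin{equation}\label{eq:fields}
 f_1=\frac12\Bigl(\varphi+\frac1\varphi\Bigr),\qquad
 f_2=\frac1{2i}\Bigl(\varphi-\frac1\varphi\Bigr),\qquad
 X_j=f_jF+\bar f_jG\quad(j=1,2).
\end{equation}
The $f_j$ are real on the conformal boundary, so the $X_j$ are tangent.
Up to a Jacobian, the energy density of $fF+\bar fG$ depends linearly
on $f^2$. Since $f_1^2+f_2^2=1$, this leads to
\[
 \E(X_1)+\E(X_2)=\E(W)=0.
\]

\subsection{Outline of the proof}

Section~\ref{sec:holder} proves compactness and boundary continuity on
H\"older domains. The remaining sections require only the hypotheses of
Theorem~\ref{thm:area}. Sections~\ref{sec:eigenvalue}
and~\ref{sec:form} give short proofs of the known facts that we need,
including Rohleder's principle. Section~\ref{sec:split} constructs $F$
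and $G$, and Section~\ref{sec:identity} proves the identity.
In Section~\ref{sec:critical}, the Euler--Lagrange equations of $X_1$
and $X_2$ give $F=G=0$.

No result of the papers discussed above is assumed. The proof does not
need a multiplicity bound, unique continuation, a strict gap between
$\mu$ and the Dirichlet spectrum, or higher integrability of $\Phi'$.
Integrals without a displayed differential are taken with respect to
area, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

\section{H\"older domains and the conformal boundary}\label{sec:holder}

\begin{proposition}\label{prop:holder}
Let $\Omega$ be a bounded simply connected H\"older domain, and let
$\Phi:\D\to\Omega$ be a conformal bijection. The Neumann Laplacian $L$
has compact resolvent, and $\eta\circ\Phi$ extends continuously to
$\overline\D$ for every $\eta$ in the domain of $L$.
\end{proposition}

\begin{proof}
Disk automorphisms are homeomorphisms of $\overline\D$, so we may take
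$\Phi(0)=z_0$. Let $\varphi=\Phi^{-1}$. We first recall why $\Phi$ is
H\"older continuous, a fact due to Becker and Pommerenke \cite{BP}.
The Schwarz--Pick lemma on the disk of radius $d_\Omega(z)$ about $z$
gives $|\varphi'|/(1-|\varphi|^2)\le1/d_\Omega$. Integration along
curves yields
\[
 \frac12\log\frac{1+|\zeta|}{1-|\zeta|}\le k_\Omega(z_0,\Phi(\zeta)).
\]
By Koebe's theorem and \eqref{eq:qhb}, with $a=\min\{1,1/(2C_1)\}$,
\[
 (1-|\zeta|)\,|\Phi'(\zeta)|\le4d_\Omega(\Phi(\zeta))\le C(1-|\zeta|)^a.
\]
For $\zeta,\xi\in\D$ put $s=|\zeta-\xi|/2$, and integrate $|\Phi'|$ along
the polygonal path with vertices $\zeta$, $(1-s)\zeta$, $(1-s)\xi$, $\xi$.
Each side contributes at most $Cs^a$, so
\begin{equation}\label{eq:Phi-holder}
 |\Phi(\zeta)-\Phi(\xi)|\le C|\zeta-\xi|^a.
\end{equation}

Now transplant the Neumann function of the disk. For
$\zeta\in\overline\D$ and $z\in\Omega$, let
\[
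 N_\zeta(z)=-\frac1{2\pi}
 \log\Bigl(|\zeta-\varphi(z)|\,\bigl|1-\zeta\overline{\varphi(z)}\bigr|\Bigr),
 \qquad Kg(\zeta)=\int_\Omega N_\zeta\,g.
\]
Since $|\zeta-\xi|\le|1-\zeta\bar\xi|\le2$ on $\D\times\D$, estimate
\eqref{eq:Phi-holder} gives
\[
 |N_\zeta(z)|\le C\bigl(1+\bigl|\log|\Phi(\zeta)-z|\bigr|\bigr)
 \qquad(\zeta\in\D).
\]
Hence the functions $N_\zeta$ are bounded in $L^4(\Omega)$, and by
Fatou's lemma this includes $\zeta\in\Sone$. If $\zeta_n\to\zeta$ in
$\overline\D$, then $N_{\zeta_n}\to N_\zeta$ almost everywhere, and
therefore in $L^2(\Omega)$ by Vitali's theorem. The Arzel\`a--Ascoli
theorem shows that $K:L^2(\Omega)\to C(\overline\D)$ is compact.
So is the operator $Tg=(Kg)\circ\varphi$ on $L^2(\Omega)$.

Let $g\in C_c^\infty(\Omega)$ have mean zero. Then $Kg$ is smooth on
$\overline\D$ and $-\Delta Kg=|\Phi'|^2\,g\circ\Phi$. Its normal derivative
on $\Sone$ is zero, because that of $\zeta\mapsto N_\zeta(z)$ is the
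constant $-1/(2\pi)$. For $\eta\in H^1(\Omega)$, the pullback
$\eta\circ\Phi$ has finite Dirichlet integral and so lies in $H^1(\D)$;
this standard property of the disk is a case of
Lemma~\ref{lem:sobolev}(i) below. Green's formula on $\D$ and conformal
invariance give $Tg\in H^1(\Omega)$ and
\begin{equation}\label{eq:T}
 \int_\Omega\nabla Tg\cdot\nabla\eta=\int_\Omega g\eta
 \qquad(\eta\in H^1(\Omega)).
\end{equation}
The choice $\eta=\overline{Tg}$ shows that $\|Tg\|_{H^1}\le C\|g\|$.
By density, \eqref{eq:T} holds for all $g\in L^2(\Omega)$ of mean zero.

If $\eta$ is in the domain of $L$, then $L\eta$ has mean zero, and
\eqref{eq:T} shows that $\eta-TL\eta$ has zero gradient. Thus
$\eta=TL\eta+c$, where the constant $c$ is bounded by a multiple of
$\|\eta\|+\|L\eta\|$. It follows that the domain of $L$, with its graph
norm, embeds compactly in $L^2(\Omega)$. It also follows that
$\eta\circ\Phi=KL\eta+c$ is continuous on $\overline\D$.
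\end{proof}

\section{The first positive Neumann eigenvalue}\label{sec:eigenvalue}

From now on, $\Omega$ is any simply connected domain of finite area with
$\mu>0$, and $\Phi:\D\to\Omega$ is a conformal bijection. Functions are
complex valued unless stated otherwise.

\subsection{Sobolev spaces}

Part (i) of the next lemma goes back to Deny and Lions \cite{DL}.

\begin{lemma}\label{lem:sobolev}
\textup{(i)} If $\eta\in H^1_{\rm loc}(\Omega)$ and
$\nabla\eta\in L^2(\Omega)$, then $\eta\in H^1(\Omega)$.

\textup{(ii)} The map $\eta\mapsto\eta\circ\Phi$ is an isomorphism of
$H^1(\Omega)$ onto $H^1(\D)$, and of $H^1_0(\Omega)$ onto $H^1_0(\D)$.
\end{lemma}

\begin{proof}
We may take $\eta$ real. Its truncation $\eta_n$ at heights $\pm n$
belongs to $H^1(\Omega)$, because the area is finite. If $m_n$ is the
mean of $\eta_n$, then \eqref{eq:mu} gives
$\|\eta_n-m_n\|\le\mu^{-1/2}\|\nabla\eta\|$. On a fixed disk
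$B\Subset\Omega$ the $\eta_n$ are bounded in $L^2(B)$, so the numbers
$m_n$ are bounded. Fatou's lemma proves (i).

Part (i) applies to both $\Omega$ and $\D$, and the Dirichlet integral
is conformally invariant. Composition is therefore a bijection between
the two $H^1$ spaces. It and its inverse are continuous by the closed
graph theorem. It maps $C_c^\infty(\Omega)$ onto $C_c^\infty(\D)$,
so the closures of these spaces correspond as well.
\end{proof}

\subsection{The Dirichlet bound}

We need only the non-strict comparison with the Dirichlet problem.
The argument is Filonov's \cite{Filonov}.

\begin{lemma}\label{lem:dirichlet}
Every $\psi\in H^1_0(\Omega)$ satisfies $\|\nabla\psi\|^2\ge\mu\|\psi\|^2$.
\end{lemma}

\begin{proof}
By density it suffices to treat $0\ne\psi\in C_c^\infty(\Omega)$. Put
$\lambda=\|\nabla\psi\|^2/\|\psi\|^2$ and $h(z)=e^{i\sqrt\lambda\,\Re z}$.
The Hermitian form $\|\nabla\eta\|^2-\lambda\|\eta\|^2$ vanishes at $\psi$
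and at $h$. Its mixed term also vanishes, since $-\Delta h=\lambda h$.
Thus the form is zero on the two-dimensional span of $\psi$ and $h$.
This span contains a nonzero function of mean zero, so $\mu\le\lambda$.
\end{proof}

A dilation lets us assume for the rest of the paper that $\mu=4$. We have
$\Delta=4\partial\db$, and $|\nabla\eta|=2|\partial\eta|$ for real $\eta$.
Hence \eqref{eq:mu} and Lemma~\ref{lem:dirichlet} say that
\begin{equation}\label{eq:poincare}
 \|\partial\eta\|\ge\|\eta\|\quad
 \text{for real $\eta\in H^1(\Omega)$ that have mean zero or lie in
 $H^1_0(\Omega)$.}
\end{equation}

\section{The weak divergence--curl form}\label{sec:form}

Let
\[
 \V=\{\eta\in H^1(\Omega):\Im\eta\in H^1_0(\Omega)\}.
\]
By Lemma~\ref{lem:sobolev}, these are the functions for which
$\eta\circ\Phi$ lies in $H^1(\D)$ and has real trace. Let $\X$ be the real
vector space of all $X\in L^2(\Omega)$ such that $\db X\in L^2(\Omega)$ and
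\begin{equation}\label{eq:tangent}
 \Re\int_\Omega\bigl(\eta\,\db X+X\,\db\eta\bigr)=0\qquad(\eta\in\V).
\end{equation}
Approximation by compactly supported functions shows that the integral
in \eqref{eq:tangent} is zero whenever $\eta$ or $X$ belongs to
$H^1_0(\Omega)$. Consequently $H^1_0(\Omega)\subset\X$, and it is enough
to check \eqref{eq:tangent} for real $\eta$.

If $X$ is identified with the vector field $(\Re X,-\Im X)$, then
$2\db X=\operatorname{div}X-i\operatorname{curl}X$, and
\eqref{eq:tangent} is the weak form of tangency to the boundary. We define
$\E$ on $\X$ by \eqref{eq:energy}. The following lemma is Rohleder's
principle; versions for rough boundaries appear in
\cite[Lemma~4.1]{Li} and \cite[Lemma~2.2]{DJYZ}.

\begin{lemma}\label{lem:rohleder}
Every $X\in\X$ satisfies $\E(X)\ge0$. If $\E(X)=0$, then
$\partial\db X+X=0$ in the sense of distributions.
\end{lemma}

\begin{proof}
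Let $\beta\in H^1_0(\Omega)$ be the real solution of
$\partial\db\beta=\Im\db X$, and put $Z=X-i\partial\beta$. Then
$\Im\db Z=0$, which says that the real one-form $Z\,dz+\bar Z\,d\bar z$ is
closed. As $\Omega$ is simply connected, $Z=\partial\gamma$ for a real
$\gamma\in H^1_{\rm loc}(\Omega)$. By Lemma~\ref{lem:sobolev}(i),
$\gamma\in H^1(\Omega)$, and we normalize it to have mean zero. Thus
\[
 X=\partial\alpha,\qquad \alpha=\gamma+i\beta\in\V.
\]
For real $\psi\in C_c^\infty(\Omega)$, the integral
$\int\partial\gamma\,\db\psi=-\int\gamma\,\partial\db\psi$ is real.
By density so is $\int\partial\gamma\,\db\beta$. Together with
\eqref{eq:poincare}, this gives
\[
 \|X\|^2=\|\partial\gamma\|^2+\|\partial\beta\|^2\ge\|\alpha\|^2.
\]
Taking $\eta=\bar\alpha$ in \eqref{eq:tangent}, we find
$\Re\int\bar\alpha\,\db X=-\|X\|^2$. Therefore
\[
 \|\db X+\alpha\|^2=\|\db X\|^2-2\|X\|^2+\|\alpha\|^2\le\E(X).
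\]
If $\E(X)=0$, then $\db X=-\alpha$, and hence $\partial\db X=-X$.
\end{proof}

Part (ii) of the next lemma is a form of \cite[Lemma~2.5]{DJYZ}.

\begin{lemma}\label{lem:gradient}
Let $u\in E_\mu$ and $W=\partial u$.

\textup{(i)} We have $\db W=-u$, $W\in\X$, and $\E(W)=0$.

\textup{(ii)} Suppose that $g\circ\Phi\in C^\infty(\overline\D)$ is real
on $\Sone$, and that $g$ is holomorphic outside a compact subset of
$\Omega$. Then $gW\in\X$.
\end{lemma}

\begin{proof}
The equation $\Delta u=-4u$ reads $\db W=-u$. For real $\eta$ we have
$4\Re(W\db\eta)=\nabla u\cdot\nabla\eta$, so \eqref{eq:tangent} for $W$
is the weak equation \eqref{eq:weak}. With $\eta=u$ it gives
$\|W\|=\|u\|$, that is, $\E(W)=0$.

In (ii), $g$ is bounded and $\db g\in C_c^\infty(\Omega)$, so $gW$ and
$\db(gW)$ are in $L^2(\Omega)$. If $\eta\in\V$, then $g\eta\in\V$, as one
sees on the disk. Since
\[
 \eta\,\db(gW)+gW\,\db\eta=(g\eta)\,\db W+W\,\db(g\eta),
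\]
condition \eqref{eq:tangent} for $gW$ follows from that for $W$.
\end{proof}

\section{A splitting of the Neumann gradient}\label{sec:split}

The closed one-form in the next proof expresses Green's identity for $u$
and a plane wave. Such forms are familiar from Fokas's transform method
\cite{Fokas}. The system for $F$ and $G$ is a planar Dirac equation.

\begin{lemma}\label{lem:split}
Let $u\in E_\mu$ and $W=\partial u$, and suppose that $W(p)=0$ for some
$p\in\Omega$. There are $F,G\in C^\infty(\Omega)$ such that
\begin{equation}\label{eq:dirac}
 W=F+G,\qquad \db F=iG,\qquad \partial G=iF,\qquad F(p)=G(p)=0,
\end{equation}
and $G\in H^1(\Omega)$.
\end{lemma}

\begin{proof}
Let $h(z)=e^{i(z+\bar z)}$, so that $|h|=1$ and $\partial h=\db h=ih$.
The smooth one-form
\[
 \omega=ihW\,dz-hu\,d\bar z
\]
is closed, because $\db(ihW)=-hW-ihu=\partial(-hu)$. Using simple
connectivity, define
\[
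 G(z)=\frac1{h(z)}\int_p^z\omega,\qquad F=W-G.
\]
Both functions vanish at $p$. The relation $d(hG)=\omega$ means that
\[
 \partial G+iG=iW,\qquad \db G+iG=-u=\db W.
\]
The first equation is $\partial G=iF$, and the second is $\db F=iG$.
The coefficients of $\omega$ are in $L^2(\Omega)$, so
$hG\in H^1(\Omega)$ by Lemma~\ref{lem:sobolev}(i). Since $1/h$ and its
gradient are bounded, $G\in H^1(\Omega)$.
\end{proof}

On a rough domain, $W$ need not belong to $H^1(\Omega)$. This causes no
difficulty below, because boundary traces are taken only of $G$ and its
multiples.

\section{The multiplier identity}\label{sec:identity}

Let $u,W,p,F,G$ be as in Lemma~\ref{lem:split}. Choose $\Phi$ with
$\Phi(0)=p$ and put $\varphi=\Phi^{-1}$. Define $f_j$ and $X_j$ by
\eqref{eq:fields}, and let $Y_j=\bar f_jG$. The functions $f_j$ are
holomorphic in $\Omega\setminus\{p\}$ and satisfy
\begin{equation}\label{eq:squares}
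 f_1^2+f_2^2=1,\qquad
 |f_1|^2+|f_2|^2=\tfrac12\bigl(|\varphi|^2+|\varphi|^{-2}\bigr).
\end{equation}
At $e^{i\theta}\in\Sone$, the values of $f_1\circ\Phi$ and
$f_2\circ\Phi$ are $\cos\theta$ and $\sin\theta$.

\subsection{The pole and the boundary}

For $Y\in H^1(\Omega)$, put
\[
 \J(Y)=\int_\Omega\bigl(|\db Y|^2-|\partial Y|^2\bigr).
\]

\begin{lemma}\label{lem:admissible}
For $j=1,2$ we have $X_j\in\X$ and $Y_j\in H^1(\Omega)$. Moreover,
\begin{equation}\label{eq:jacobian}
 \J(Y_1)+\J(Y_2)=\J(G).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dirac}, $F$ and $\db F$ both vanish at $p$. Hence
$F=c\varphi+R$ for a constant $c$, where $R=O(|z-p|^2)$ and
$\nabla R=O(|z-p|)$. It follows that $F/\varphi$ is Lipschitz near $p$.
The same argument applies to $\bar G$, since $\db\bar G=-i\bar F$.
Thus $X_j$ and $Y_j$ are locally Lipschitz in $\Omega$.

Fix a real $\chi\in C_c^\infty(\Omega)$ that equals one near $p$, and set
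$g_j=(1-\chi)f_j$. These functions satisfy the hypotheses of
Lemma~\ref{lem:gradient}(ii), and
\[
 X_j=g_jW+(\bar g_j-g_j)G+\chi X_j,\qquad Y_j=\bar g_jG+\chi Y_j.
\]
The terms $\chi X_j$ and $\chi Y_j$ are Lipschitz with compact support,
so they lie in $H^1_0(\Omega)$. Since $G\circ\Phi\in H^1(\D)$ and
$g_j\circ\Phi$ is smooth on $\overline\D$ and real on $\Sone$,
Lemma~\ref{lem:sobolev}(ii) gives $\bar g_jG\in H^1(\Omega)$ and
$(\bar g_j-g_j)G\in H^1_0(\Omega)$. Therefore $Y_j\in H^1(\Omega)$.
Also $X_j\in\X$, because $gW\in\X$ for $g=g_j$ and
$H^1_0(\Omega)\subset\X$.

The integral $\J$ is conformally invariant and continuous on $H^1$.
We prove \eqref{eq:jacobian} on the disk, keeping the same letters for
the pullbacks. The integrand of $\J(Y)$ is minus the Jacobian determinant
of $Y$, so Green's formula gives
\[
 \J(Y)=-\frac12\Im\int_0^{2\pi}\bar Y\,\partial_\theta Y\,d\theta
 \qquad(Y\in C^\infty(\overline\D)).
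\]
Let $b\in C^\infty(\overline\D)$ and $\psi_1,\psi_2\in C_c^\infty(\D)$.
On $\Sone$ the $g_j$ are real, so
$\Im\bigl(g_j\bar b\,\partial_\theta(g_jb)\bigr)
=g_j^2\Im(\bar b\,\partial_\theta b)$ there. As $g_1^2+g_2^2=1$
on $\Sone$, we get
\[
 \J(\bar g_1b+\psi_1)+\J(\bar g_2b+\psi_2)=\J(b).
\]
By density this holds for all $b\in H^1(\D)$ and $\psi_j\in H^1_0(\D)$.
Take $b=G$ and $\psi_j=\chi Y_j$.
\end{proof}

\subsection{The sum of the energies}

\begin{proposition}[Multiplier identity]\label{prop:identity}
We have $\E(X_1)+\E(X_2)=\E(W)=0$.
\end{proposition}

\begin{proof}
Let $f$ be any holomorphic function on $\Omega\setminus\{p\}$, and put
$Y=\bar fG$ and $X=fF+Y$. By \eqref{eq:dirac},
\begin{equation}\label{eq:first-derivatives}
 \db X=ifG+\db Y,\qquad \partial Y=i\bar fF.
\end{equation}
In particular $|fF|=|\partial Y|$. The complex conjugate of $\db Y$ is
$\partial(f\bar G)$, and so
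\begin{align*}
 |\db X|^2&=|fG|^2+|\db Y|^2+2\Re\bigl(ifG\,\partial(f\bar G)\bigr),\\
 |X|^2&=|fG|^2+|\partial Y|^2+2\Re\bigl(f^2F\bar G\bigr).
\end{align*}
Subtraction gives the pointwise identity
\begin{equation}\label{eq:pointwise}
 \bigl(|\db X|^2-|X|^2\bigr)-\bigl(|\db Y|^2-|\partial Y|^2\bigr)
 =\Re\Bigl[2f^2\bigl(iG\,\partial\bar G-F\bar G\bigr)+i(f^2)'|G|^2\Bigr].
\end{equation}
The right side is additive in $f^2$. By \eqref{eq:squares}, its values
for $f=f_1$ and $f=f_2$ add up to its value for $f=1$, in which case
$X=W$ and $Y=G$. The same is then true of the left side, which is
integrable in all three cases by Lemmas~\ref{lem:gradient},
\ref{lem:split}, and~\ref{lem:admissible}. Integrating over $\Omega$,
we obtain
\[
 \E(X_1)+\E(X_2)-\J(Y_1)-\J(Y_2)=\E(W)-\J(G).
\]
The terms involving $\J$ cancel by \eqref{eq:jacobian}, and
$\E(W)=0$ by Lemma~\ref{lem:gradient}(i).
\end{proof}

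\section{Interior critical points}\label{sec:critical}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Let $u\in E_\mu$ have a critical point $p\in\Omega$. We show that $u=0$.
The fields $X_1,X_2$ of Section~\ref{sec:identity} belong to $\X$, so
their energies are nonnegative by Lemma~\ref{lem:rohleder}.
By Proposition~\ref{prop:identity} both energies are zero, and
Lemma~\ref{lem:rohleder} gives $\partial\db X_j+X_j=0$.

On $\Omega\setminus\{p\}$, equations \eqref{eq:dirac} and
\eqref{eq:first-derivatives} yield
\[
 \partial\db X_j=\partial(if_jG)+\db(i\bar f_jF)
 =if_j'G+i\overline{f_j'}F-X_j.
\]
Hence $f_j'G+\overline{f_j'}F=0$ for $j=1,2$. Multiply this equation by
$f_j$ and sum over $j$. Differentiating the two identities in
\eqref{eq:squares}, we find
\[
 \sum_jf_jf_j'=0,\qquad
 \sum_jf_j\overline{f_j'}
 =\tfrac12\bigl(1-|\varphi|^{-4}\bigr)\varphi\,\overline{\varphi'}.
\]
The last expression has no zero in $\Omega\setminus\{p\}$, because
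$0<|\varphi|<1$ and $\varphi'\ne0$ there. Thus $F=0$. It follows that
$G=-i\db F=0$, so $W=0$ and $u=-\db W=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:holder} shows that the resolvent is compact.
Hence $\mu=\mu_2(\Omega)>0$, and Theorem~\ref{thm:area} gives
$\nabla u\ne0$ in $\Omega$. By Proposition~\ref{prop:holder} again,
$v=u\circ\Phi$ extends continuously to $\overline\D$, where it attains
its maximum and minimum. Since $\Phi'$ has no zeros, $\nabla v\ne0$
in $\D$, so neither value is attained in $\D$. This is \eqref{eq:strict}.
\end{proof}

\end{document}
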